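\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Note}{Note}
\numberwithin{equation}{section}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\EE}{{\mathbb E}^3}
\newcommand{\MM}{{\mathbb M}^3}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[On the minimal energy of point configurations]{On the minimal energy of point configurations in hyperbolic and Euclidean 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Oriented geodesics, Atiyah determinant, Fekete points}
\subjclass{Primary: 51M10; Secondary: 31C20, 52C35}

\begin{abstract}
The oriented geodesics joining $n$ points of hyperbolic or Euclidean 3-space determine the Atiyah determinant $D$, and with it the many-body energy $-\log|D|$ of Atiyah and Sutcliffe. We prove that in both geometries the minimal energy is
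$-\frac{1-\log 2}{2}n^2+\frac14 n\log n+cn+o(n)$, where $c$ is given by the minimal logarithmic energy of the 2-sphere. We show that Fekete points minimise the energy to within $o(n)$. Conversely, after rescaling, all points of any such near-minimiser tend to a round sphere, and almost all of them lie within $o(n^{-1/2})$ of a configuration of nearly minimal logarithmic energy. This accounts for the quadratic growth and the spherical shape which Atiyah and Sutcliffe found numerically.
\end{abstract}

\maketitle

An oriented geodesic of hyperbolic 3-space $\HH$ is determined by its two endpoints on the Riemann sphere $\PP$. Georgiou and Guilfoyle \cite{GG} used the endpoints to identify the space ${\mathbb L}(\HH)$ of oriented geodesics, as a neutral K\"ahler surface, with the complement of a reflected diagonal in $\PP\times\PP$. A configuration of $n$ distinct points $x_1,\dots,x_n$ picks out $n(n-1)$ points of ${\mathbb L}(\HH)$, namely the geodesics which join them. In response to a question of Berry and Robbins \cite{BR}, Atiyah \cite{A1,A2} built an invariant of the configuration from these geodesics.

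Let $t_{ij}\in\PP$ be the future endpoint of the geodesic from $x_i$ through $x_j$. In Euclidean space $\EE$, let $t_{ij}$ be the direction of $x_j-x_i$. Represent $t_{ij}$ by $u_{ij}\in{\mathbb C}^2$, write $[u,v]=u_1v_2-u_2v_1$, and form the binary forms $p_i(u)=\prod_{j\ne i}[u,u_{ij}]$. The {\it Atiyah determinant} and the {\it energy} of the configuration are
\[
D=\frac{\det(\text{coefficients of }p_1,\dots,p_n)}{\prod_{i<j}[u_{ij},u_{ji}]},\qquad\qquad E=-\log|D| .
\]
For $\MM=\HH$ or $\EE$, let $E_n(\MM)$ be the infimum of $E$ over configurations of $n$ points.

Atiyah and Sutcliffe \cite{AS} introduced this energy and minimised it numerically in $\EE$ for $n\le32$. They found that the minimum grows quadratically, roughly like $-0.143\,n^2$, and asked for an explanation. They also found that the minimisers lie on or very near a sphere, although nothing confines the points, and that they form the same polyhedra as repelling charges on a sphere. The purpose of this paper is to determine what happens as $n\to\infty$.

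The answer is governed by the logarithmic energy on the unit sphere,
\[
L(\Theta)=\sum_{i\ne j}\log\frac1{|\Theta_i-\Theta_j|},\qquad\qquad L_n=\min_{\Theta\in (S^2)^n}L(\Theta).
\]
Its minimisers are the {\it Fekete points}, the subject of Smale's seventh problem \cite{Sm}. B\'etermin and Sandier \cite{BS} proved that there is a constant $C_{\log}$ with
$L_n=(\frac12-\log2)n^2-\frac12n\log n+C_{\log}n+o(n)$. We show that:

\begin{Thm}\label{t:1}
For both $\MM=\HH$ and $\MM=\EE$,
\begin{align*}
E_n(\MM)&=\tfrac12L_n-\left(\tfrac34-\log2\right)n^2+\tfrac n2\log\tfrac{\pi n}{2}+o(n)\\
&=-\tfrac{1-\log 2}{2}\,n^2+\tfrac14n\log n+\tfrac12\left(C_{\log}+\log\tfrac\pi2\right)n+o(n).
\end{align*}
\end{Thm}

The leading coefficient is $-0.1534\ldots$. With the value $C_{\log}=-0.0556\ldots$ predicted by the triangular lattice \cite{BHS}, the three terms give $-123.05$ for $n=32$. The value computed in \cite{AS} is $-122.78$.

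The two minimisation problems also have asymptotically the same solutions. In one direction:

\begin{Thm}\label{t:2}
Any set of $n$ Fekete points, regarded as a configuration in $\EE$, has energy $E_n(\EE)+o(n)$.
\end{Thm}

Our last result is the converse.

\begin{Thm}\label{t:3}
Consider a sequence of configurations in $\MM$ with $n\to\infty$ and $E\le E_n(\MM)+o(n)$. If $\MM=\HH$, their diameters are $o(1/n)$, and we view each one in the Klein model centred at a suitable one of its points. In either geometry, a translation and a dilation take the points to $X_1,\dots,X_n\in{\mathbb R}^3$ such that:
\begin{enumerate}
\item[(i)] $\sum_i(|X_i|-1)^2\to0$, and the $X_i$ become equidistributed on the unit sphere;
\item[(ii)] there is $\Theta\in(S^2)^n$ with $L(\Theta)\le L_n+o(n)$ and $|X_i-\Theta_i|=o(n^{-1/2})$ for all but $o(n)$ indices $i$.
\end{enumerate}
\end{Thm}

By (i), every single point tends to the sphere. In (ii) the error is smaller than the spacing $n^{-1/2}$ of the points, so the agreement extends to the microscopic pattern.

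In the next section we express the determinant through the visual geometry of $\PP$. Section 2 contains a sharp inequality for pairs of oriented geodesics, which is the source of both the leading constant and the sphere. In section 3 we bound the energy from below, by showing that for a near-minimiser most of the $p_i$ are close to powers of linear forms. We estimate the energy of Fekete points in section 4, which completes the proofs of Theorems \ref{t:1} and \ref{t:2}. Theorem \ref{t:3} is proved in section 5.

Most earlier work on $D$ concerns Atiyah's conjecture that it never vanishes; see \cite{EN,Dj,Ma}. We neither use nor address that conjecture. On the size of $D$ in $\EE$, Hadamard's inequality gives $\log|D|\le(\frac14+o(1))n^2$ \cite{A2,AS}, and Mazur and Petrenko \cite{MP} showed that regular polygons have $\log|D|\sim0.0797\ldots n^2$. We know of no closer bounds, and of no earlier theorem on the shape of minimisers for large $n$. We borrow two general ideas: bounding a pair energy by a positive definite kernel \cite{Yu}, and comparing weighted Gram and Vandermonde determinants \cite{BB}. Our treatment of Fekete points is in the spirit of \cite{SS,RSZ}.

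\section{The Atiyah Determinant}

Throughout, $C$ and $c$ denote positive constants which do not depend on $n$. To a point $x=(z,\tau)$ of the upper half-space we attach the Hermitian norm
\[
|u|_x^2=\frac{|u_1-zu_2|^2+\tau^2|u_2|^2}{\tau}
\]
on ${\mathbb C}^2$. We use the same letter for a non-zero vector $u$ and the point $u_1/u_2$ at infinity. Let $\omega_x$ be the visual probability measure on $\PP$ seen from $x$, and put
\[
s_x(u,v)=\frac{|[u,v]|}{|u|_x|v|_x}.
\]

\begin{Prop}\label{p:vis}
The number $s_x(u,v)$ is the sine of half the angle at $x$ between $u$ and $v$. If $d=d(x,y)$ and $\theta$ is the angle at $x$ between $y$ and $u$, then
\begin{equation}\label{e:norm}
\frac{|u|_y^2}{|u|_x^2}=e^{d}\sin^2\tfrac\theta2+e^{-d}\cos^2\tfrac\theta2,\qquad\qquad
\frac{d\omega_y}{d\omega_x}=\frac{|u|_x^4}{|u|_y^4}.
\end{equation}
Moreover, with $g(x,y)=\frac12(d\coth d-1)$, which is a smooth function on $\HH\times\HH$,
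\begin{equation}\label{e:mean}
\int\log\frac{|u|_y}{|u|_x}\,d\omega_x(u)=g(x,y),\qquad\qquad\int\log s_x(u,v)\,d\omega_x(v)=-\frac12 .
\end{equation}
\end{Prop}
\begin{proof}
Everything is $SL(2,{\mathbb C})$-equivariant, so we may take $x=(0,1)$ and $y=(0,e^d)$. The first claims can then be read off. The integrals follow because $\sin^2\frac\theta2$ is uniformly distributed on $[0,1]$.
\end{proof}

We treat $\EE$ simultaneously by the following convention: $\PP$ is the sphere of directions, all the norms $|\cdot|_x$ equal the standard one, and every distance $d$ in the formulae is set to $0$.

Put $d_{ij}=d(x_i,x_j)$ and normalise $u_{ij}$ by $|u_{ij}|_{x_j}=1$. Then $|u_{ij}|_{x_i}=|[u_{ij},u_{ji}]|=e^{d_{ij}/2}$, and Vandermonde's identity gives, for any $v_1,\dots,v_n\in{\mathbb C}^2$,
\begin{equation}\label{e:vdm}
|\det(p_i(v_k))|=|D|\prod_{i<j}e^{d_{ij}/2}\prod_{k<l}|[v_k,v_l]|.
\end{equation}

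\begin{Def}
Define functions on $\PP$ by
\[
A_{ij}(u)=s_{x_j}(u,u_{ij}),\qquad\qquad A_i(u)=\prod_{j\ne i}A_{ij}(u)=\frac{|p_i(u)|}{\prod_{j\ne i}|u|_{x_j}}.
\]
Let $M_i=\max A_i$. A point where this maximum is attained is a {\it peak} of $p_i$.
\end{Def}

Now fix a base point $o$. Give the binary forms of degree $n-1$ the inner product $\langle f,f'\rangle=n\int f\overline{f'}\,d\omega_o$, the forms being evaluated on unit vectors. Complete a unit vector $v$ to an orthonormal basis $v,v^*$ and write $u=u_0v+u_1v^*$. We call $t=u_1/u_0$ the {\it coordinate centred at $v$} and $k_v(u)=u_0^{n-1}$ the {\it coherent state} at $v$. Thus
\[
\|k_v\|=1,\qquad\langle f,k_v\rangle=f(v),\qquad|k_v(u)|=(1+|t|^2)^{-(n-1)/2}\quad\text{for }|u|_o=1.
\]
Write $\vol$ for the square root of the Gram determinant of a family of vectors, and set
\[
b_n=\prod_{k=0}^{n-1}\binom{n-1}{k},\qquad V(v_1,\dots,v_n)=\prod_{i<j}s_o(v_i,v_j),\qquad V_n=\max V.
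\]
The maximisers of $V$ are the Fekete points, and $\log V_n=-\frac12L_n-\binom n2\log2$. By Stirling's formula,
\begin{equation}\label{e:bn}
\log b_n=\tfrac12n^2-\tfrac n2\log(2\pi n)+O(\log n).
\end{equation}

\begin{Prop}\label{p:coh}
For $n$ forms, $b_n^{1/2}\vol$ is the modulus of the determinant of their coefficients, and $\vol(k_{v_1},\dots,k_{v_n})=b_n^{1/2}V(v)$. Any $n-r$ points $v_i$ can be completed to an $n$-tuple $\Theta$ with
\begin{equation}\label{e:compl}
\vol(k_{v_1},\dots,k_{v_{n-r}})\le(n^r/r!)^{1/2}\,b_n^{1/2}V(\Theta).
\end{equation}
In particular $e^{-n}\le b_nV_n^2\le1$.
\end{Prop}
\begin{proof}
The monomials are orthogonal, with squared norms $\binom{n-1}{k}^{-1}$, which gives the first sentence. If $\Pi$ is the orthogonal projection onto a subspace of dimension $j$, then $\int\|\Pi k_v\|^2d\omega_o(v)=j/n$. So we can add points one at a time, multiplying $\vol^2$ by at least $r/n,(r-1)/n,\dots,1/n$. The last claim follows from the case $r=n$ and Hadamard's inequality.
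\end{proof}

\begin{Def}
Set
\[
a_n=(1-\log2)\tbinom n2+\tfrac n4,\qquad\kappa_n=\tfrac12\log b_n-\tfrac12\tbinom n2,\qquad\Lambda_n=a_n+\kappa_n+\log(b_n^{1/2}V_n).
\]
\end{Def}

By (\ref{e:bn}), $\kappa_n=-\frac n4\log n+\frac n4(1-\log2\pi)+O(\log n)$ and
\begin{equation}\label{e:Lam}
-\Lambda_n=\tfrac12L_n-\left(\tfrac34-\log2\right)n^2+\tfrac n2\log\tfrac{\pi n}{2}+O(\log n).
\end{equation}
Theorem \ref{t:1} therefore says that $\sup\log|D|=\Lambda_n+o(n)$.

\section{An Inequality for Pairs of Oriented Geodesics}

Let $\nu$ and $\nu'$ be unit tangent vectors at points $x$ and $x'$, a distance $d$ apart. We always compare them after parallel transport along the segment from $x'$ to $x$. Put
\[
z=\nu-\nu',\qquad s=\tfrac12|z|,\qquad q=e^{-2d},\qquad\chi=\cosh^{-2}(d/2).
\]

\begin{Def}
With $P_\ell$ the Legendre polynomials, define a kernel on the unit tangent bundle by
\[
Q(\nu,\nu')=q\sum_{\ell\ge1}\frac{\chi^{\ell(\ell+1)}}{2\ell(\ell+1)}\,P_\ell(\nu\cdot\nu').
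\]
\end{Def}

Thus $Q\le\frac12$, with equality on the diagonal. For $d=0$ the series has the classical sum
\[
Q_0=\tfrac12-\log(1+s).
\]

\begin{Prop}\label{p:pd}
Each term of the series for $Q$ is a positive definite kernel, and $Q\le q\,(Q_0+d^2/16)$.
\end{Prop}
\begin{proof}
In $\EE$ this is the addition theorem for spherical harmonics, so consider $\HH$. Represent the future and past endpoints of $\nu$ by vectors $v,v^*$ which are of unit length at $x$ and have $[v,v^*]=1$. For $\ell\ge0$ and $\zeta\in{\mathbb C}^2$ put
\[
Y_\nu(\zeta)=([\zeta,v][\zeta,v^*])^\ell\,e^{-|\zeta|_x^2}.
\]
After an isometry, $x=H\cdot o$ and $x'=H^{-1}\cdot o$, where $o=(0,1)$ and $H$ is a positive diagonal matrix. Then $|\zeta|_x^2+|\zeta|_{x'}^2=2\cosh(d/2)|\zeta|_o^2$. The polynomial factors of $Y_\nu$ and $Y_{\nu'}$ are $f\circ H^{-1}$ and $f'\circ H$, where $f$ and $f'$ belong to the transports of $\nu$ and $\nu'$ to $o$.

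Monomials are orthogonal for the Gaussian weight, so $\int Y_\nu\overline{Y_{\nu'}}$ is unchanged when these factors are replaced by $f$ and $f'$. The latter are the weight zero vectors, about the axes $\nu$ and $\nu'$, in the representation of $SU(2)$ of dimension $2\ell+1$. Hence
\[
\int_{{\mathbb C}^2}Y_\nu\overline{Y_{\nu'}}=c_\ell\,\chi^{\ell+1}P_\ell(\nu\cdot\nu'),\qquad c_\ell>0.
\]
So $\chi^{\ell+1}P_\ell$ is positive definite, and the case $\ell=0$ shows that $\chi$ is. The kernel $e^{-2d}$ is positive definite because hyperbolic distance is a kernel of negative type \cite{FH}. Products of positive definite kernels are positive definite, which proves the first claim.

For the second, $Q=q\,e^{\tau\Delta}Q_0$, where $\Delta$ is the Laplacian of the unit sphere and $\tau=-\log\chi\le d^2/4$. We compute $\Delta Q_0=\frac12-\frac1{4s}\le\frac14$, and so $e^{\tau\Delta}Q_0\le Q_0+\tau/4$.
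\end{proof}

Now let $\nu$ at $x_i$ and $\nu'$ at $x_j$ point towards $v,v'\in\PP$. Let $e$ be the unit vector at $x_i$ pointing away from $x_j$, and let $R$ be reflection in the plane $e^\perp$. Put
\[
\phi(d)=\frac{d}{e^{2d}-1},\qquad\phi(0)=\tfrac12,
\]
and define the {\it slack} of the pair by
\[
\sigma=1-\log2-\log\big(A_{ij}(v)A_{ji}(v')\big)-\phi(d)-Q(\nu,\nu').
\]

\begin{Prop}\label{p:pair}
The slack satisfies
\begin{equation}\label{e:slack}
\sigma\ge\tfrac1{50}(1-e^{-d}),\qquad\sigma\ge\tfrac1{800}|\nu-R\nu'|^2,\qquad\sigma\ge\tfrac1{200}(|z|-z\cdot e),
\end{equation}
and also $A_{ij}(v)\ge e^{-\sigma-1}$.
\end{Prop}
\begin{pf}
\end{pf}
\begin{proof}
The last claim holds because $A_{ji}\le1$ and $\phi,Q\le\frac12$.

Let $\alpha$ be the angle between $\nu$ and $e$, let $\alpha'$ be the angle between $\nu'$ and $-e$, and let $\psi$ be the difference of their azimuths about $e$. Put $c_\pm=\cos\frac{\alpha\pm\alpha'}2$ and $K=\cos\frac\alpha2\cos\frac{\alpha'}2$. Spherical trigonometry gives
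\[
s^2=c_+^2+\sin\alpha\sin\alpha'\sin^2\tfrac\psi2,\qquad\tfrac14|\nu-R\nu'|^2=1-c_-^2+s^2-c_+^2,\qquad z\cdot e=2c_+c_-.
\]
So the number $\gamma=\frac{1+s}2-K=\frac12(s-c_+)+\frac12(1-c_-)$ lies in $[0,1]$, and
\begin{equation}\label{e:gam}
|\nu-R\nu'|^2\le16\gamma,\qquad\qquad|z|-z\cdot e\le4\gamma.
\end{equation}

By (\ref{e:norm}), $A_{ij}(v)^{-2}=1+q\tan^2\frac\alpha2$, and similarly for $A_{ji}(v')$. We may assume $K>0$. Since $\sin\frac\alpha2\sin\frac{\alpha'}2\le1-K$,
\[
(A_{ij}A_{ji})^{-2}=1-q+\frac q{K^2}-q(1-q)\frac{\sin^2\frac\alpha2\sin^2\frac{\alpha'}2}{K^2}\ge\Big(1-q+\frac qK\Big)^2 .
\]
Now $1/K\ge\frac2{1+s}+\gamma$ and $1-q+\frac{2q}{1+s}\le2$, so that
\[
\log(A_{ij}A_{ji})\le\log(1+s)-\log\big(1+q+(1-q)s\big)-\tfrac13q\gamma .
\]
The function $(1-q)\log(1+s)-\log(1+q+(1-q)s)$ increases on $[0,1]$ to the value $-q\log2$. With Proposition \ref{p:pd} this yields
\[
\log(A_{ij}A_{ji})+Q\le-bq+\tfrac1{16}qd^2-\tfrac13q\gamma,\qquad b=\log2-\tfrac12 .
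\]
Put $y=e^{-d}$. Then $\phi(d)\le y/2$ and $qd^2\le y(1-y)^2\le\frac14(1-y)$. As $1-\log2=\frac12-b$, we find
\[
\sigma\ge(1-y)\left(\tfrac12-b(1+y)-\tfrac1{64}\right)+\tfrac13y^2\gamma\ge0.09\,(1-y)+\tfrac13y^2\gamma .
\]
Since $1-y\ge\frac12(1-y^2)\gamma$, it follows that $\sigma\ge\frac1{50}(1-y+\gamma)$. Together with (\ref{e:gam}), this proves (\ref{e:slack}).
\end{proof}

\begin{Def}
Given a configuration and $v=(v_1,\dots,v_n)\in(\PP)^n$, let $\nu_i$ be the unit vector at $x_i$ pointing to $v_i$. Write $\sigma_{ij},z_{ij},e_{ij},R_{ij}$ for the quantities attached to the pair $\nu_i,\nu_j$. The {\it defect} is
\begin{equation}\label{e:def}
\Gamma(v)=a_n-\sum_i\log A_i(v_i)-\sum_{i<j}\phi(d_{ij})=\sum_{i<j}\sigma_{ij}+\tfrac12\sum_{i,j}Q(\nu_i,\nu_j).
\end{equation}
Its minimum $\Gamma_*$ is attained when each $v_i$ is a peak of $p_i$.
\end{Def}

Both sums on the right of (\ref{e:def}) are non-negative, by Propositions \ref{p:pd} and \ref{p:pair}.

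\section{The Lower Bound for the Energy}

We proceed in three steps. First we bound $|D|$ by a Gram determinant. Then we show that a configuration of low energy has defect $O(n)$. Finally we deduce that most of its forms are close to coherent states.

Choose a point $o$ and put $d_j=d(o,x_j)$. Choose a set $B$ of $n'$ indices such that $d_j\le1$ for $j\in B$. Let $\mathcal X$ be the disjoint union of the unit sphere of $|\cdot|_o$, with invariant measure of mass $n'$, and the unit spheres of the $|\cdot|_{x_k}$ for $k\notin B$, each of mass $1$. Define
\[
f_i(u)=\frac{p_i(u)}{M_i\prod_{j=1}^n|u|_{x_j}}\in L^2(\mathcal X).
\]

\begin{Prop}\label{p:gram}
For every configuration,
\[
\log|D|\le a_n+\kappa_{n'}-\Gamma_*+\log\vol(f_1,\dots,f_n)+C\Big(\sum_{j\in B}d_j\Big)^2 .
\]
\end{Prop}
\begin{proof}
Put $y_k=o$ for $k\in B$ and $y_k=x_k$ otherwise. We have $\vol(f)^2=\frac1{n!}\int_{\mathcal X^n}|\det(f_i(v_k))|^2$. Keep only the part of $\mathcal X^n$ where each sphere of mass $1$ occurs exactly once. This gives
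\[
\vol(f)^2\ge\frac{(n')^{n'}}{n'!}\int|\det(f_i(v_k))|^2\prod_kd\omega_{y_k}(v_k),\qquad|v_k|_{y_k}=1 .
\]
The same identity, applied to the monomials of degree $n'-1$, shows that
\[
b_{n'}\,\frac{(n')^{n'}}{n'!}\prod_{k<l\text{ in }B}|[v_k,v_l]|^2\prod_kd\omega_{y_k}(v_k)
\]
is a probability measure. Under it $v_k$ has law $\omega_{y_k}$, and $v_k,v_l$ are independent unless both indices lie in $B$. By (\ref{e:mean}), $\log|v_k|_{x_j}$ has mean $g(y_k,x_j)$, and for independent pairs $\log|[v_k,v_l]|$ has mean $g(y_k,y_l)-\frac12$. Insert (\ref{e:vdm}) and apply Jensen's inequality to obtain
\[
\log|D|\le\log\vol(f)+\sum_i\log M_i+\kappa_{n'}+\sum_{i<j}\Big(g(x_i,x_j)+\frac{1-d_{ij}}2\Big)+\mathcal R,
\]
where
\[
\mathcal R=\tfrac12\sum_{k,j}\big[g(y_k,x_j)+g(x_k,y_j)-g(y_k,y_j)-g(x_k,x_j)\big].
\]
The bracket vanishes unless $k,j\in B$. In that case it is at most $Cd_kd_j$, since $g$ is smooth. Finally $g(x_i,x_j)+\frac12(1-d_{ij})=\phi(d_{ij})$, and the claim follows from (\ref{e:def}).
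\end{proof}

By (\ref{e:norm}), $\|f_i\|^2=\int(A_i/M_i)^2d\beta_i$, where
\begin{equation}\label{e:beta}
\beta_i=\sum_k\frac{|u|_{x_i}^2}{|u|_{y_k}^2}\,\omega_{x_i}.
\end{equation}
Each term has mass at most $1$, by (\ref{e:norm}) and the Cauchy--Schwarz inequality. So $\|f_i\|^2\le n$, and the choice $B=\emptyset$ gives, for every configuration,
\begin{equation}\label{e:rough}
\log|D|\le a_n+\tfrac n2\log n-\Gamma_* .
\end{equation}

For the rest of this section we consider a sequence of configurations, with $n\to\infty$, such that
\begin{equation}\label{e:stand}
\log|D|\ge\Lambda_n-n .
\end{equation}
We take $o$ to be a point $x_j$ which minimises $\sum_k(1-e^{-d_{jk}})$. We put $B=\{j:d_j\le1\}$ and $m=n-n'$. The first inequality in (\ref{e:slack}) gives
\begin{equation}\label{e:bulk}
m+\sum_{j\in B}d_j\le C\,\Gamma_*/n .
\end{equation}

\begin{Prop}\label{p:rows}
We have $\Gamma_*=O(n)$. Moreover, for every set $I$ of indices,
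\begin{equation}\label{e:rows}
\sum_{i\in I}\log\|f_i\|\le\tfrac12\Gamma_*+C|I|+C\log^2n .
\end{equation}
\end{Prop}
\begin{proof}
By (\ref{e:rough}) and (\ref{e:stand}), $\Gamma_*\le Cn\log n$. So the left side of (\ref{e:bulk}) is $O(\log n)$.

Let $i\in B$. By (\ref{e:norm}), the density of the $k$-th term of (\ref{e:beta}) is at most $e$ for $k\in B$. For $k\notin B$ it is at most $1/\sin\theta_k$, where $\theta_k$ is the angle at $x_i$ between $u$ and $x_k$. So, for any unit vector $\nu_0$ at $x_i$,
\begin{equation}\label{e:gauss}
\int e^{-cn|\nu-\nu_0|^2}d\beta_i(\nu)\le C+Cm\,n^{-1/2}\le C .
\end{equation}
For $i\notin B$ this integral is at most $n$.

Fix $v_j$ at a peak for each $j\notin I$, and integrate over the remaining $v_i$. Then
\[
\prod_{i\in I}\|f_i\|^2=\int e^{2\Gamma_*-2\Gamma(v)}\prod_{i\in I}d\beta_i\le e^{\Gamma_*}\int e^{-\Gamma(v)}\prod_{i\in I}d\beta_i .
\]
By (\ref{e:slack}) and convexity,
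\[
e^{-\Gamma(v)}\le\frac1n\sum_j\prod_{i\ne j}\exp\Big(-\frac n{1600}|\nu_i-R_{ij}\nu_j|^2\Big).
\]
In the $j$-th term, integrate first over the $v_i$ with $i\ne j$, using (\ref{e:gauss}). Then integrate over $v_j$ if $j\in I$. The result is at most $C^{|I|}n^{m+1}$, which proves (\ref{e:rows}).

Now apply Proposition \ref{p:gram}, Hadamard's inequality, and (\ref{e:rows}) with $I=\{1,\dots,n\}$. Since $\kappa_{n'}=\kappa_n+O(\log^2n)$, we get $\log|D|\le a_n+\kappa_n-\frac12\Gamma_*+Cn$. By Proposition \ref{p:coh}, $\Lambda_n\ge a_n+\kappa_n-\frac n2$, and so $\Gamma_*=O(n)$.
\end{proof}

In particular, the left side of (\ref{e:bulk}) is bounded.

Next we need the model distribution of the roots of a form $p_i$. Let a point of the unit sphere have polar coordinates $(\theta,\varphi)$. The direction from the north pole to this point has coordinate $1/w$, in the coordinate centred at the north pole, where
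\begin{equation}\label{e:w}
w=e^{-i\varphi}\tan\tfrac{\pi-\theta}4 .
\end{equation}
Let $\lambda$ be the law of $w$ for a uniformly distributed point. It is a rotation invariant measure on the unit disc.

\begin{Prop}\label{p:cap}
Let $\tilde p(t)=\prod_{j=1}^N(1-w_jt)$, with $N\to\infty$. Suppose that the $w_j$ are uniformly bounded and that their empirical measures tend to $\lambda$. Then for each $\rho>0$ there is $c>0$ such that, for large $N$,
\[
|\tilde p(t)|\le e^{-cN}(1+|t|^2)^{N/2}\qquad\text{for }|t|\ge\rho .
\]
\end{Prop}
\begin{proof}
The function $U(t,w)=\log|1-wt|-\frac12\log(1+|t|^2)$ extends to $t=\infty$, and its truncations $\max(U,-J)$ are continuous. By rotation invariance,
\[
\int U\,d\lambda=\int\log^+|wt|\,d\lambda-\tfrac12\log(1+|t|^2).
\]
This is negative for all $t\ne0$, including $t=\infty$. By monotone convergence and compactness, some truncation has integral at most $-2c$ on $|t|\ge\rho$. Its empirical averages converge uniformly in $t$.
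\end{proof}

From now on $v_i$ is a peak of $p_i$, and $\hat\nu_i$ is the unit vector at $o$ pointing to $v_i$. We regard the coherent state $k_{v_i}$ as a function on $\mathcal X$ which is supported on the first sphere.

\begin{Prop}\label{p:near}
The $\hat\nu_i$ become equidistributed. There are a set $G$ of $n-o(n)$ indices and complex numbers $\vartheta_i$ of modulus one such that $\max_{i\in G}\|f_i-\vartheta_ik_{v_i}\|\to0$.
\end{Prop}
\begin{proof}
Call $i$ {\it central} if $d_i\le n^{-1/2}$. By (\ref{e:bulk}), all but $O(n^{1/2})$ indices are central. For central indices, parallel transport and change of base point move all the vectors involved by $O(n^{-1/2})$. Each term of $Q$ is positive definite, and $\sum Q(\nu_i,\nu_j)\le2\Gamma_*=O(n)$. Hence $n^{-2}\sum_{i,j}P_\ell(\hat\nu_i\cdot\hat\nu_j)\to0$ for each $\ell\ge1$, which is equidistribution.

Fix $T>1$. Let $G_T$ be the set of central $i$ such that $\sum_j\sigma_{ij}\le T$ and, for every $k\notin B$, the angle at $o$ between $v_i$ and $x_k$ is at least $1/T$. Since $m$ is bounded, $G_T$ omits at most $Cn/T+o(n)$ indices. It suffices to prove the claim with $G_T$ in place of $G$, for then we can let $T\to\infty$ slowly. Below, constants may depend on $T$, and all estimates are uniform in $i\in G_T$.

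In the coordinate $t$ centred at $v_i$, write
\[
p_i=p_i(v_i)\,k_{v_i}\,\tilde p(t),\qquad\qquad\tilde p(t)=\prod_{j\ne i}(1-w_jt),
\]
where $1/w_j$ is the coordinate of $u_{ij}$. We have
\[
s_o(v_i,u_{ij})=A_{ij}(v_i)\,\frac{|v_i|_{x_j}}{|u_{ij}|_o}.
\]
Here $A_{ij}(v_i)\ge e^{-T-1}$ by Proposition \ref{p:pair}, and $|u_{ij}|_o\le e^{d_j/2}$. Also $|v_i|_{x_j}\ge ce^{d_j/2}$ by (\ref{e:norm}), because either $d_j\le1$ or the angle condition applies. So the $w_j$ are bounded.

Moreover $\sum_j(|z_{ij}|-z_{ij}\cdot e_{ij})\le200\,T$. By equidistribution it follows that, for all but $o(n)$ indices $j$, the point $u_{ij}$ lies within $o(1)$ of the direction of $\hat\nu_j-\hat\nu_i$. Hence the empirical measure of the $w_j$ tends to $\lambda$, and in particular $\sum_jw_j^2=o(n)$.

On a fixed neighbourhood of $v_i$, the function $\sum_{j\ne i}\log(|u|_{x_j}/|u|_o)$ has bounded gradient, by (\ref{e:norm}), (\ref{e:bulk}) and the angle condition. As $v_i$ is a critical point of $A_i$, it follows that $\sum_jw_j=O(1)$. So for $|t|\le\rho$, with $\rho$ small and fixed, we have on the first sphere of $\mathcal X$
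\begin{equation}\label{e:local}
f_i=\vartheta_ik_{v_i}\exp\Big(O(n^{-1/2})+O(|t|)+o(n)|t|^2+O(n|t|^3)\Big).
\end{equation}
After shrinking $\rho$, this gives $|f_i|\le Ce^{-n|t|^2/4}$ for $|t|\le\rho$.

For $|t|\ge\rho$ we use $e^{-d_j}s_o\le s_{x_j}\le e^{d_j}s_o$ for $j\in B$, and $A_{ij}\le1$ and $A_{ij}(v_i)\ge e^{-T-1}$ for $j\notin B$. These give
\[
A_i/M_i\le C\,(1+|t|^2)^{-(n'-1)/2}\prod_{j\in B\setminus\{i\}}|1-w_jt|,
\]
which is at most $e^{-cn}$ by Proposition \ref{p:cap}. Thus $A_i/M_i\le C\exp(-cn\,s_o(\cdot,v_i)^2)$ everywhere.

By (\ref{e:local}) and dominated convergence in the variable $n^{1/2}t$, the difference $f_i-\vartheta_ik_{v_i}$ tends to zero in $L^2$ of the first sphere. The other spheres contribute $O(m\,n^{-1/2})$ to $\|f_i\|^2$, as in (\ref{e:gauss}).
\end{proof}

We can now prove the lower bound, in a form which also controls the case of near equality.

\begin{Prop}\label{p:lower}
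Under (\ref{e:stand}) there is an $n$-tuple $\Theta$, differing from $(v_1,\dots,v_n)$ in at most $r$ places, such that
\[
\log|D|\le\Lambda_n-\tfrac12\Gamma_*-r-\log\frac{V_n}{V(\Theta)}+o(n).
\]
\end{Prop}
\begin{proof}
Choose $\eta>0$ with $\eta\to0$ and $\|f_i-\vartheta_ik_{v_i}\|\le\eta$ for $i\in G$. Put $h=n-|G|$. Expanding the exterior product of the $f_i$ with $i\in G$, we get
\[
\vol(f_i:i\in G)\le\sum_{S\subset G}\eta^{|G\setminus S|}\vol(k_{v_i}:i\in S).
\]
Since $n'\le n$, we may compute the volumes on the right with the inner product of section 1. Let $\Theta^S$ be the completion of $(v_i)_{i\in S}$ given by (\ref{e:compl}), with $r=h+|G\setminus S|$. For $\epsilon=\eta^{1/2}+h/n$ we have
\[
n^r/r!\le e^{\epsilon n}\epsilon^{-r}\le e^{o(n)}\eta^{-|G\setminus S|/2}.
\]
Also $\sum_S\eta^{|G\setminus S|/2}=(1+\eta^{1/2})^{|G|}=e^{o(n)}$. Therefore
\[
\vol(f_i:i\in G)\le e^{o(n)}\max_S\,\eta^{|G\setminus S|/4}\,b_n^{1/2}V(\Theta^S).
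\]
Let $\Theta$ come from a maximising $S$. For large $n$ we have $\eta^{|G\setminus S|/4}\le e^{h-r}$, and $h=o(n)$. By (\ref{e:rows}), the product of the norms $\|f_i\|$ with $i\notin G$ is at most $e^{\Gamma_*/2+o(n)}$. Now apply Proposition \ref{p:gram}, using that the left side of (\ref{e:bulk}) is bounded.
\end{proof}

\section{The Energy of Fekete Points}

In this section $v_1,\dots,v_n$ are Fekete points, and $x_1,\dots,x_n\in\EE$ are the corresponding points of the unit sphere. We drop the base point from $s$ and $\omega$, and we put
\[
s_{ij}=s(v_i,v_j),\qquad\mu=\sum_j\delta_{v_j}-n\omega,\qquad h=\sum_j\log s(\cdot,v_j)+\frac n2 .
\]
Then $\int h\,d\omega=0$, and $\int f\,d\mu=2\int h\,\Delta f\,d\omega$ for $f\in C^2$. As $V$ cannot be increased by moving $v_k$,
\begin{equation}\label{e:fek}
\prod_{j\ne k}s(u,v_j)\le\prod_{j\ne k}s_{kj}\qquad\text{for all }u .
\end{equation}

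\begin{Prop}\label{p:fek}
For some $r=cn^{-1/2}$, the discs $\{s(\cdot,v_k)<3r\}$ are disjoint. The mean of $|h|$ over any disc of radius at least $r$ is $O(\log n)$.

If $|f|\le1$, and away from a point $u_0$ the function $f$ is $C^2$ with $|\nabla^jf|\le s(\cdot,u_0)^{-j}$ for $j=1,2$, then
\begin{equation}\label{e:quad}
\int f\,d\mu=O(\log^2n).
\end{equation}
\end{Prop}
\begin{proof}
In the coordinate centred at $v_k$, inequality (\ref{e:fek}) concerns a polynomial which equals $1$ at $t=0$, vanishes at the other $v_j$, and is bounded by $(1+|t|^2)^{(n-1)/2}$. By Cauchy's estimate it has no zero in $|t|\le cn^{-1/2}$. This gives the separation, which is due to \cite{RSZ}.

By (\ref{e:fek}), the function $h_k=h-\log s(\cdot,v_k)$ attains its maximum at $v_k$. So $0\le\max h\le h_k(v_k)$ for each $k$. Averaging over $k$, and using $b_nV_n^2\le1$ and (\ref{e:bn}), we get
\[
\max h\le\tfrac2n\log V_n+\tfrac n2\le C\log n .
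\]
On the disc of radius $3r$ about $v_k$, the non-negative function $h_k(v_k)-h_k$ has Laplacian $(n-1)/2$, and it vanishes at the centre. By Harnack's inequality it is bounded on the disc of radius $r$. So $h\ge\log s(\cdot,v_k)-C$ there. Outside these smaller discs $h$ is superharmonic, and so $h\ge\log r-C$. The bound on the means follows.

For (\ref{e:quad}), cut $f$ off at distance $r$ from $u_0$. The inner part contributes $O(1)$, by separation. The outer part contributes at most $C\int_{s\ge r}|h|\,s^{-2}d\omega$, and each of the $O(\log n)$ dyadic annuli gives $O(\log n)$.
\end{proof}

In particular $\int|h|\,d\omega=O(\log n)$, and the $v_j$ become equidistributed.

\begin{Prop}\label{p:amp}
With $u_{ij}$ and $v_i$ of unit length,
\[
\sum_i\log|p_i(v_i)|=a_n-\tfrac12\tbinom n2+O(n^{3/4}\log^2n).
\]
\end{Prop}
\begin{proof}
Elementary geometry gives $s(v_i,u_{ij})^2=\frac12(1+s_{ij})$. Since $Q_0$ has mean zero,
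\[
\sum_i\log|p_i(v_i)|=\sum_{i<j}\log\frac{1+s_{ij}}2=a_n-\tfrac12\tbinom n2-\tfrac12\iint Q_0\,d\mu\,d\mu .
\]
Use a smooth cut-off at the scale $s=\theta$ to split $\log(1+s)$ into two parts. One is supported in $s\le2\theta$ and has $j$-th derivatives at most $C\theta s^{-j}$ for $j\le2$. By (\ref{e:quad}), its double integral is $O(n\theta\log^2n)$. The other is smooth, with fourth derivatives $O(\theta^{-3})$. Integrating by parts in both variables, its double integral is $O(\theta^{-3}\log^2n)$. Take $\theta=n^{-1/4}$.
\end{proof}

The $p_i$ are close to coherent states. These are badly conditioned, however, so a small error could still destroy the determinant. We remove the first order error by moving the coherent states, and we control the rest by diagonal dominance.

\begin{Prop}\label{p:upper}
Fekete points satisfy $\log|D|\ge\Lambda_n-O(n^{3/4}\log^2n)$.
\end{Prop}
\begin{proof}
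In the coordinate centred at $v_i$ we have $p_i=p_i(v_i)\,k_{v_i}\prod_{j\ne i}(1-w_jt)$, with $w_j$ given by (\ref{e:w}). The function $w^p$ has mean zero, and it satisfies the hypothesis of (\ref{e:quad}) up to a factor $Cp^2$. So
\[
S_p=\sum_{j\ne i}w_j^p=O(p^2\log^2n).
\]
Put $\epsilon_i=S_1/(n-1)$. Then $k_{v_i}(1-\epsilon_it)^{n-1}=c_ik_{v_i'}$, where $|c_i|\ge1$ and
\[
s(v_i,v_i')\le\epsilon:=Cn^{-1}\log^2n .
\]
For $|t|\le\frac12$, the quotient of $\prod_j(1-w_jt)$ by $(1-\epsilon_it)^{n-1}$ is $\exp O(|t|^2\log^2n)$. For $|t|\ge\frac12$ we use Proposition \ref{p:cap}. Writing $s=s(u,v_i)$, we conclude that, for unit vectors $u$,
\begin{equation}\label{e:err}
\frac{p_i}{p_i(v_i)}=c_ik_{v_i'}+\mathcal E_i,\qquad\qquad|\mathcal E_i(u)|\le C\log^2n\;s^2e^{-cns^2}.
\end{equation}

The shift $\epsilon$ is much smaller than $r$, and $\sum_{j\ne i}s_{ij}^{-2}\le Cn\log n$ by separation. As $v$ is a critical point of $V$, Taylor's formula gives
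\begin{equation}\label{e:shift}
\log V(v')\ge\log V_n-C\epsilon^2n^2\log n=\log V_n-O(\log^5n).
\end{equation}

Let $\ell_i$ be the Lagrange basis for the points $v_j'$, so that $\ell_i(v_j')=\delta_{ij}$. We claim that
\begin{equation}\label{e:lag}
|\ell_i(u)|\le C\exp(Cs\log^3n).
\end{equation}
Indeed, let $F=\prod_{j\ne i}[\,\cdot\,,v_j']$, and let $\mathcal U$ be the complement of the discs of radius $r$ about the $v_j$ with $j\ne i$. On $\mathcal U$, the function
\[
\sum_{j\ne i}\big(\log s(\cdot,v_j')-\log s(\cdot,v_j)\big)
\]
has gradient at most $C\epsilon\,n\log n\le C\log^3n$. Any $u\in\mathcal U$ is joined to $v_i$ by a path in $\mathcal U$ of length $O(s)$. With (\ref{e:fek}), this gives $|F(u)|\le|F(v_i)|\exp(Cs\log^3n)$ on $\mathcal U$. The maximum principle extends this bound to the discs, at the cost of a constant factor. Cauchy's estimate then gives $|F(v_i')|\ge\frac12|F(v_i)|$, and (\ref{e:lag}) follows.

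Now $\mathcal E_i=\sum_kW_{ik}k_{v_k'}$, with $W_{ik}=\langle\mathcal E_i,\ell_k\rangle$. Put $\pi_k=\prod_{j\ne k}s(v_k',v_j')$. Then
\[
\frac{\pi_k}{\pi_i}\,|\ell_k(u)|=|\ell_i(u)|\,\frac{s(u,v_i')}{s(u,v_k')}.
\]
By (\ref{e:err}) and (\ref{e:lag}),
\[
\sum_k|W_{ik}|\frac{\pi_k}{\pi_i}\le Cn\cdot n^{-3/2}\log^2n\int e^{-cns^2/2}\sum_k\frac{d\omega(u)}{s(u,v_k')}\le Cn^{-1/2}\log^2n .
\]
In the last step we used that, by separation, the mean of $\sum_ks(\cdot,v_k')^{-1}$ over any disc of radius $r$ is $O(n)$.

So, after conjugation by a diagonal matrix, $W$ has row sums $O(n^{-1/2}\log^2n)$. Since $|c_i|\ge1$, it follows that
\[
|\det(c_i\delta_{ik}+W_{ik})|\ge\exp(-Cn^{1/2}\log^2n).
\]
By Proposition \ref{p:coh},
\[
|D|=b_nV(v')\,|\det(c_i\delta_{ik}+W_{ik})|\prod_i|p_i(v_i)|.
\]
The result follows from (\ref{e:shift}), Proposition \ref{p:amp} and the definition of $\Lambda_n$.
\end{proof}

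\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
Proposition \ref{p:lower} gives $E_n(\MM)\ge-\Lambda_n-o(n)$ in both geometries. Proposition \ref{p:upper} shows that Fekete points in $\EE$ have energy at most $-\Lambda_n+o(n)$.

If a Euclidean configuration is placed in the Klein model and shrunk to the centre, the hyperbolic endpoints $t_{ij}$ tend to the Euclidean ones. Hence $E_n(\HH)\le E_n(\EE)$. So both infima equal $-\Lambda_n+o(n)$, and this value is attained by Fekete points in $\EE$. The stated expansions follow from (\ref{e:Lam}) and the theorem of B\'etermin and Sandier.
\end{proof}

\begin{Note}
In the Euclidean case, sections 2 and 3 use only that $t_{ij}$ and $t_{ji}$ are antipodal. Theorem \ref{t:1} therefore remains true when the $\binom n2$ directions are allowed to vary independently. Atiyah and Sutcliffe considered such an enlargement numerically in \cite[\S8]{AS}.
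\end{Note}

\section{The Shape of the Minimisers}

It remains to recover the positions of the points from the directions of the geodesics joining them.

\begin{proof}[Proof of Theorem \ref{t:3}]
By Theorem \ref{t:1}, $\log|D|\ge\Lambda_n-o(n)$, so section 3 applies. In Proposition \ref{p:lower} all three subtracted terms are non-negative, and so each of them is $o(n)$. Thus $\Gamma_*=o(n)$. Moreover, there is $\Theta\in(S^2)^n$ with $L(\Theta)\le L_n+o(n)$ and $\Theta_i=\hat\nu_i$ for all but $o(n)$ indices. By (\ref{e:bulk}), $m=0$ for large $n$, and $\sum_jd_j\to0$.

Let $X_i\in{\mathbb R}^3$ be the position of $x_i$, taken in the Klein model centred at $o$ if $\MM=\HH$. Put
\[
\hat e_{ij}=\frac{X_i-X_j}{|X_i-X_j|},\qquad\qquad\varepsilon_{ij}=|\hat\nu_i-\hat\nu_j|-(\hat\nu_i-\hat\nu_j)\cdot\hat e_{ij}\ge0,
\]
and $\varepsilon_{ii}=0$. Geodesics of the Klein model are straight. So $\hat e_{ij}$ and $\hat\nu_i-\hat\nu_j$ differ from $e_{ij}$ and $z_{ij}$ by $O(d_i+d_j)$. The last inequality in (\ref{e:slack}) gives
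\[
\sum_{i,j}\varepsilon_{ij}\le C\,\Gamma_*+Cn\sum_jd_j=o(n).
\]

Fix three discs on the unit sphere whose mutual distances are at least $1$. By equidistribution, each contains at least $cn$ of the $\hat\nu_i$. By averaging, we can choose indices $a,b,c$, one from each disc, such that
\begin{equation}\label{e:anch}
\sum_i(\varepsilon_{ia}+\varepsilon_{ib}+\varepsilon_{ic})+n(\varepsilon_{ab}+\varepsilon_{ac}+\varepsilon_{bc})\to0 .
\end{equation}
Whenever $|\hat\nu_i-\hat\nu_j|\ge\frac12$, the angle between $\hat e_{ij}$ and $\hat\nu_i-\hat\nu_j$ is $O(\varepsilon_{ij}^{1/2})$.

Translate and dilate so that $X_a=\hat\nu_a$ and $|X_b-X_a|=|\hat\nu_b-\hat\nu_a|$. Then $|X_b-\hat\nu_b|^2\le C\varepsilon_{ab}$. A triangle inscribed in the unit sphere, with all sides at least $\frac12$, has all its angles bounded away from $0$ and $\pi$. Suppose that $\hat\nu_i,\hat\nu_j,\hat\nu_k$ form such a triangle and that $\varepsilon_{ij},\varepsilon_{ik}$ are small. The point $X_i$ lies on the lines through $X_j$ and $X_k$ with directions $\hat e_{ij}$ and $\hat e_{ik}$, and so
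\[
|X_i-\hat\nu_i|^2\le C\left(|X_j-\hat\nu_j|^2+|X_k-\hat\nu_k|^2+\varepsilon_{ij}+\varepsilon_{ik}\right).
\]
Apply this first to $(i,j,k)=(c,a,b)$. Then apply it to each other index $i$, taking $j$ and $k$ among $a,b,c$. This is possible because at most one of $\hat\nu_a,\hat\nu_b,\hat\nu_c$ is at distance less than $\frac12$ from $\hat\nu_i$. By (\ref{e:anch}), the $\varepsilon$'s involved are uniformly small, and summing over $i$ gives
\[
\sum_i|X_i-\hat\nu_i|^2\to0 .
\]
As the $\hat\nu_i$ are equidistributed unit vectors, this proves (i). It also shows that $|X_i-\hat\nu_i|=o(n^{-1/2})$ for all but $o(n)$ indices, which proves (ii).

Finally, let $\MM=\HH$, and let $\rho$ be the radius of the approximating sphere before the dilation. By (i), the diameter of the configuration is $O(\rho)$, and $\sum_jd_j\ge cn\rho$. Since $\sum_jd_j\to0$, the diameter is $o(1/n)$.
\end{proof}

\end{document}
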